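\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\lin}{\multimap}
\newcommand{\rul}[3]{#1\ \frac{\displaystyle #2}{\displaystyle #3}}
\newcommand{\tm}[1]{\mathit{#1}}
\newcommand{\Tape}{\mathbf{tape}}
\newcommand{\Bool}{\mathbf{bool}}
\newcommand{\Int}{\mathbf{Int}}
\newcommand{\Opt}{\mathbf{opt}\,}
\newcommand{\Sw}{\mathbf{sweep}}
\newcommand{\Ex}{\mathbf{exch}}
\newcommand{\Kit}{\mathbf{kit}}
\newcommand{\TIME}{\mathrm{TIME}}
\newcommand{\FTIME}{\mathrm{FTIME}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Let}{\mathsf{let}\ }
\newcommand{\In}{\ \mathsf{in}\ }
\newcommand{\Case}[1]{\mathsf{case}\ #1\ \mathsf{of}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\bx}[1]{\langle #1\rangle}
\newcommand{\code}[1]{\ulcorner #1\urcorner}

\newtheorem{theorem}{Theorem}
\newtheorem*{nonumtheorem}{Theorem}
\newtheorem{proposition}{Proposition}
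\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Light Affine Logic at Optimal Depth]
{Light Affine Logic at Optimal Depth\\
{\small (Correctness and Completeness, Degree by Degree)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many levels Intuitionistic Light Affine Logic needs to
simulate polynomial time of a given degree. The least positive $d$ such that
all Turing machines running in time $O(n^\vartheta)$ can be encoded with type
$\Tape\lin\S^d\Tape$ is exactly $\lceil\log_2\vartheta\rceil+1$.
The encoding of Asperti and Roversi uses $\vartheta+6$ levels, and later ones
use $O(\log\vartheta)$. For $d\geq2$, the languages decided with type
$\Tape\lin\S^d\Bool$ lie between time $n^{2^{d-1}-1}$ and time $n^{2^{d-1}}$
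on random access machines. Hence they form a strict hierarchy.
The encoding needs no recursive types. It rests on a definable modality
that allows one squaring at each level, and on a random access memory
whose type is built while the input is read.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the accuracy with which light logics measure
time. Girard's Light Linear Logic \cite{Gi98} and Asperti's Light Affine Logic
\cite{Asp98} capture P-Time as a whole. Their types say something finer:
the number of modalities $\S$ in front of the result bounds the degree of the
running time. We ask which degrees a given number of modalities can reach.

Our starting point is the account of Intuitionistic Light Affine Logic (ILAL)
by Asperti and Roversi \cite{AR00}, which builds on \cite{Asp98,Rov99}.
They normalize a derivation of size $D$ and depth $\partial$ in
$O(D^{3^\partial})$ steps. They encode a polynomial of degree $\vartheta$ with
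type $\Int\lin\S^{\vartheta+3}\Int$, and a Turing machine with that running
time with type $\Tape\lin\S^{\vartheta+6}\Tape$.

Let $\FF_d$ be the class of functions representable with type
$\Tape\lin\S^d\Tape$, and $\LL_d$ the class of languages representable with
type $\Tape\lin\S^d\Bool$. We measure time on random access machines.
$\TIME(n^a)$ contains the languages decidable in time $O(n^a)$, and
$\FTIME(n^a,n^b)$ the functions computable in time $O(n^a)$ whose output has
length $O(n^b)$. We prove two theorems, for every $d\geq1$.

\begin{nonumtheorem}[Correctness]
$\FF_d\subseteq\FTIME(n^{2^d},n^{2^{d-1}})$ and
$\LL_d\subseteq\TIME(n^{2^{d-1}})$.
\end{nonumtheorem}

\begin{nonumtheorem}[Completeness]
$\FTIME(n^{2^d-1},n^{2^{d-1}})\subseteq\FF_d$ and
$\TIME(n^{2^{d}-1})\subseteq\LL_{d+1}$.
\end{nonumtheorem}

The bounds on the output coincide, and the degrees of the bounds on time
differ by one. It follows that both $\vartheta+6$ and $\vartheta+3$ can be
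replaced by
\[
\lceil\log_2\vartheta\rceil+1\enspace,
\]
and by no smaller positive number. Unless $\vartheta$ is a power of two, this
number is optimal even for the languages in $\TIME(n^\vartheta)$, where the
length of the output plays no role. Moreover
$\LL_2\subsetneq\LL_3\subsetneq\LL_4\subsetneq\cdots$.

\subsection{Levels and Degrees}

Both sides of \cite{AR00} have sharper forms in the literature.
Normalization takes $O(D^{2^{\partial+1}})$ steps, and Terui proved this for
every strategy \cite{Gi98,Asp98,Ter07}. For the fragment DLAL, Baillot and
Terui obtain $D^{2^\partial}$ steps \cite{BT04}. Our correctness proof is
Girard's level by level argument, with closer accounting: the first level
causes only linear growth, the type of the result tells when to stop, and the
cost of a level is linear in the bound on what it produces.

The main contribution is completeness. The closest earlier work is by
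Neergaard and Mairson \cite{NM02}. They identify squaring as the link between
upper and lower bounds, and simulate time $n^\vartheta$ at depth
$O(\log\vartheta)$. An explicit encoding by repeated squaring is in
\cite{BT04}, where $x^{2^k}$ has type $\Int\lin\S^{4k}\Int$.
Composing a better squaring term on $\Int$ cannot give the optimum.
Indeed, by correctness, any such term costs at least two levels, whereas we
can afford only one for each doubling of the degree. To our knowledge, neither
the optimal depth nor the strictness of the hierarchy $(\LL_d)_{d\geq2}$ was
known.

For Elementary Affine Logic, Baillot \cite{Bai15} relates the depth of the
result to the classes $k$-EXPTIME, using recursive types.
Nguy\~{\^e}n \cite{Ngu19} shows that these matter: without them, the type that
characterized P-Time in the elementary affine $\lambda$-calculus gives only
regular languages. ILAL has no recursive types either, and
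inspecting a tape stored as a Church list costs one more level.

So there are two obstacles. We overcome the first by squaring
\emph{towers}, which keep a copy of the same counter at each of the levels
still to come. We overcome the second by running the machine on
modality-free data, whose types grow with the input and are hidden by
existential quantifiers. Such packages are the abstract types of \cite{MP88};
packages hiding an input-dependent finite type occur in \cite{NP19}.
Computing circuits with linear terms goes back to \cite{Mai04}, and our way of
sharing variables among the branches of a conditional is that of \cite{AR00}.

Section~\ref{sec:ilal} fixes the logic and the machines.
Section~\ref{sec:correct} proves correctness.
Section~\ref{sec:clock} introduces the towers.
Section~\ref{sec:complete} proves completeness.
Section~\ref{sec:optimal} derives the optimal depths and the hierarchy, and
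Section~\ref{sec:concl} says what is left open.

\section{Intuitionistic Light Affine Logic}
\label{sec:ilal}

Formulas are generated by
$A::=\alpha\mid A\lin A\mid{!A}\mid\S A\mid\forall\alpha.A$.
Figure~\ref{fig:ilal} gives the sequent calculus, decorated with pure
$\lambda$-terms. Application and instantiation of $\forall$ are derived rules.
As in \cite{BT04}, the tensor is a defined connective.

\begin{figure}[htbp]
\begin{gather*}
\rul{(Ax)}{}{x:A\vdash x:A}\qquad
\rul{(Cut)}{\Gamma\vdash M:A\quad\Delta,x:A\vdash N:B}
 {\Gamma,\Delta\vdash N\{M/x\}:B}\\[1ex]
\rul{(Weak.)}{\Gamma\vdash M:B}{\Gamma,x:A\vdash M:B}\qquad
\rul{(Contr.)}{\Gamma,x:{!A},y:{!A}\vdash M:B}
 {\Gamma,z:{!A}\vdash M\{z/x,z/y\}:B}\\[1ex]
\rul{(\lin_l)}{\Gamma\vdash M:A\quad\Delta,y:B\vdash N:C}
 {\Gamma,\Delta,x:A\lin B\vdash N\{xM/y\}:C}\qquad
\rul{(\lin_r)}{\Gamma,x:A\vdash M:B}{\Gamma\vdash\lambda x.M:A\lin B}\\[1ex]
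\rul{(!)}{x:B\vdash M:A}{x:{!B}\vdash M:{!A}}\qquad
\rul{(\S)}{\Delta,\Gamma\vdash M:A}{!\Delta,\S\Gamma\vdash M:\S A}\\[1ex]
\rul{(\forall_l)}{\Gamma,x:A\{B/\alpha\}\vdash M:C}
 {\Gamma,x:\forall\alpha.A\vdash M:C}\qquad
\rul{(\forall_r)}{\Gamma\vdash M:A\quad\alpha\notin FV(\Gamma)}
 {\Gamma\vdash M:\forall\alpha.A}
\end{gather*}
\caption{ILAL. The assumption of $(!)$ may be missing.}
\label{fig:ilal}
\end{figure}

Equality of pure terms is $\beta$-conversion. We always verify typings and
equations separately, so we never assume that conversion preserves types.
A term is \emph{closed} if it has no free term variables; its type may have
free type variables. We write $I=\lambda x.x$,
$G\circ H=\lambda x.G(Hx)$, and $G^a=\lambda x.G(\cdots(Gx)\cdots)$ with $a$
occurrences of $G$. The data types are:
\begin{align*}
\Bool&=\forall\alpha.\alpha\lin\alpha\lin\alpha\enspace,\\
\Int&=\forall\alpha.!(\alpha\lin\alpha)\lin\S(\alpha\lin\alpha)\enspace,\\
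\Tape&=\forall\alpha.!(\alpha\lin\alpha)\lin{!(\alpha\lin\alpha)}
        \lin\S(\alpha\lin\alpha)\enspace.
\end{align*}
Their elements are $\tm{true}=\lambda xy.x$ and $\tm{false}=\lambda xy.y$,
the Church numerals, and the words
$\overline w=\lambda f_0f_1x.f_{w_1}(\cdots(f_{w_n}x)\cdots)$ for
$w\in\{0,1\}^n$.

\begin{definition}
A function $f:\{0,1\}^*\to\{0,1\}^*$ is in $\FF_d$ if there is
$\vdash M:\Tape\lin\S^d\Tape$ with $M\overline w=\overline{f(w)}$ for all $w$.
A language is in $\LL_d$ if there is $\vdash M:\Tape\lin\S^d\Bool$ such that
$M\overline w$ equals $\tm{true}$ on its members and $\tm{false}$ on the other
words. Representability with type $\Int\lin\S^d\Int$ is analogous.
\end{definition}

This is the usual notion, since cut elimination changes the decorating term
only by conversion, and a cut free derivation carries a normal term.

\subsection{Derived Types}

We set
\begin{align*}
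A_1\otimes\cdots\otimes A_r
 &=\forall\gamma.(A_1\lin\cdots\lin A_r\lin\gamma)\lin\gamma\enspace,\\
\exists\alpha.A&=\forall\gamma.(\forall\alpha.(A\lin\gamma))\lin\gamma\enspace,\\
\Opt A&=\forall\gamma.\gamma\lin(A\lin\gamma)\lin\gamma\enspace.
\end{align*}
The constructors are $(M_1,\ldots,M_r)=\lambda k.kM_1\cdots M_r$,
$\tm{pack}\,M=\lambda k.kM$, $\tm{none}=\lambda xk.x$, and
$\tm{some}\,M=\lambda xk.kM$.
The notation $\Let(\vec x)=M\In N$ means $M(\lambda\vec x.N)$, and
$\lambda(\vec x).N$ means $\lambda p.p(\lambda\vec x.N)$.
A package $P:\exists\alpha.A$ is opened by $P(\lambda x.N)$, provided that
$\alpha$ is free neither in the type of $N$ nor in its other assumptions.
For $B:\Opt A$ and $N:A$, the term $B\,N\,I:A$ is the content of $B$, with
default $N$.

A set of $r$ elements is also a type, namely
$\forall\gamma.\gamma\lin\cdots\lin\gamma\lin\gamma$ with $r$ arguments. Its
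elements are the $r$ projections. A $\mathsf{case}$ on $q$, with branches
$M_1,\ldots,M_r$ typed under the same assumptions $\vec x$, is the term
$q\,(\lambda\vec x.M_1)\cdots(\lambda\vec x.M_r)\,\vec x$.
It requires no contraction. In particular, every function between finite
sets, or tuples of them, is given by a closed term typed without modalities.

\subsection{Machines}

A \emph{random access machine} (RAM) has a finite program, finitely many
registers, and an array of cells. Registers and cells hold natural numbers,
initially $0$. An instruction may assign to a register a constant, or the sum
or the truncated difference of two registers. It may load or store at the
address held by a register, or jump if a register is $0$. Finally, it may read
the next input bit (obtaining $2$ after the end), write $0$, write $1$, or halt.
Every instruction costs one unit. We require that the numbers used by a machine
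be bounded by a polynomial in the length $n$ of the input.
A RAM simulates a P-Time Turing machine, with any number of tapes, with
constant slowdown, once it has read the input.

\begin{fact}\label{fact:hier}
If $1\leq a<b$ are integers, then $\TIME(n^a)\subsetneq\TIME(n^b)$.
\end{fact}

This is the standard diagonalization \cite{CR73}. On an input $1^e0y$ of length
$n$, spend $n^b$ steps simulating the $e$-th program on that input, and give
the opposite answer if it halts. Keep its numbers as lists of bits, and its
array as a binary trie. Any fixed RAM is then slowed down by a factor
$O(\log n)$, and $n^a\log n=o(n^b)$.

\section{Correctness, Degree by Degree}
\label{sec:correct}

\begin{theorem}\label{thm:correct}
For $d\geq1$, we have $\FF_d\subseteq\FTIME(n^{2^d},n^{2^{d-1}})$ and
$\LL_d\subseteq\TIME(n^{2^{d-1}})$.
\end{theorem}

The proof removes the modalities from the type of the result, one at a time.

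\subsection{Boxed Terms}

We evaluate derivations in Terui's calculus \cite{Ter07}. With
$\dagger\in\{!,\S\}$, its terms are:
\[
t,u::=x\mid\lambda x.t\mid tu\mid{\dagger t}\mid\Let{\dagger x}=u\In t\enspace.
\]
We call $\dagger t$ a \emph{box}, with \emph{body} $t$. The \emph{surface} of a
term is the part that lies in no body, and $|t|$ is the number of nodes of $t$.
Besides ordinary assumptions, there are discharged ones, $x:[A]_\dagger$.
Typing has the axiom and the natural deduction rules for $\lin$, which
introduce and abstract ordinary assumptions only, the rules for $\forall$,
weakening, contraction of assumptions $[A]_!$, and the rules of
Figure~\ref{fig:boxed}.

\begin{figure}[htbp]
\begin{gather*}
\rul{}{x:B\vdash t:A}{x:[B]_!\vdash{!t}:{!A}}\qquad
\rul{}{\Delta,\Gamma\vdash t:A}{[\Delta]_!,[\Gamma]_\S\vdash\S t:\S A}\\[1ex]
\rul{}{\Gamma\vdash u:{\dagger A}\quad\Delta,x:[A]_\dagger\vdash t:B}
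 {\Gamma,\Delta\vdash\Let{\dagger x}=u\In t:B}
\end{gather*}
\caption{The modal rules for boxed terms. The first two have only ordinary
assumptions in their premise, possibly none.}
\label{fig:boxed}
\end{figure}

To observe results, we add a base type $o$ and constants $\nil:o$ and
$\bb_0,\bb_1:o\lin o$, typed under no assumptions. We use only the reductions
\[
(\lambda x.t)u\to t\{u/x\}\enspace,\qquad
\Let{\dagger x}={\dagger u}\In t\to t\{u/x\}\enspace.
\]
The \emph{erasure} $t^-$ is given by $(\dagger t)^-=t^-$ and
$(\Let{\dagger x}=u\In t)^-=t^-\{u^-/x\}$, and commutes with the other
constructors. We recall the basic properties of the calculus.

\begin{fact}\label{fact:boxed}
\begin{enumerate}
\item If $\vdash M:A$ in ILAL, some closed boxed term of type $A$ has erasure
$M$.
\item In a typed term, a variable bound by $\lambda$ occurs at most once, and no
box separates it from its binder. A variable bound by $\Let\S$ occurs at most
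once, and exactly one box, a $\S$-box, separates it from its binder. Exactly one
box separates each occurrence of a variable bound by $\Let!$ from its binder.
The body of a $!$-box has at most one occurrence of a free variable.
\item Reduction preserves types, and preserves erasures up to conversion.
\item Up to leading quantifiers, the type of an abstraction is an implication,
and the type of $\dagger t$ begins with $\dagger$. If $\vdash\S t:\S A$, then
$\vdash t:A$.
\end{enumerate}
\end{fact}

For (1), the rules $(!)$ and $(\S)$ become a box preceded by one
$\mathsf{let}$ for each assumption. Contraction becomes
$\Let{!z'}=z\In t\{!z'/x,!z'/y\}$, and cuts and left rules become
substitutions. Points (2) and (4) are inductions on typings.
Point (3) is subject reduction \cite{Ter07}, which the constants do not affect,
together with the definition of erasure.

\subsection{Evaluating One Level}

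Let $t$ be closed and typed, with all its bound variables distinct.
We evaluate its surface and postpone all copying. A \emph{state} is a pair
$(u,\sigma)$, where the \emph{store} $\sigma$ is a list of bindings of variables
to bodies. The initial state is $(t,\emptyset)$. With
$E::=[\ ]\mid E\,v\mid\Let{\dagger x}=E\In v$, the transitions are:
\begin{align*}
(E[(\lambda x.v)v'],\sigma)&\ \triangleright\ (E[v\{v'/x\}],\sigma)\\
(E[\Let{\dagger x}={\dagger v'}\In v],\sigma)&\ \triangleright\
 (E[v],\sigma[x\mapsto v'])\\
(\bb_i\,v,\sigma)&\ \triangleright\ (v,\sigma)\qquad\text{printing }i\enspace.
\end{align*}
By Fact~\ref{fact:boxed}(2), no transition copies a node or changes a body.
Since $E$ crosses no binder, the free variables of $u$ are in the store, and
those of $\sigma(x)$ were stored before $x$. So, replacing stored variables by
their bodies, recursively, gives a closed term $u\sigma$, with the same surface
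as $u$. Each of the first two transitions performs one reduction on $u\sigma$.

\begin{proposition}\label{prop:surface}
A RAM runs the transitions from $(t,\emptyset)$ to their end in time $O(|t|)$.
\begin{enumerate}
\item If $t:\S A$, the last state is $(\S v,\sigma)$, with $\vdash v\sigma:A$
and $(v\sigma)^-=t^-$.
\item If $t:o$, the printed word $y$ satisfies
$t^-=\bb_{y_1}(\cdots(\bb_{y_r}\nil)\cdots)$. Its length is at most the
number of occurrences of $\bb_0,\bb_1$ in $t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Represent terms by doubly linked trees. Every variable occurrence points to its
binder, and every $\lambda$ points to the occurrence of its variable, if any.
A stored body is attached to its binder. Keep $E$ on a stack. Then a transition
costs $O(1)$, and the search for the next one resumes at a subterm not yet
visited. So every surface node is entered at most once.

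The search never ends at a variable, because a surface variable lies below
its $\lambda$, and $E$ does not cross $\lambda$. If it ends at an abstraction
or a box and $E$ is not empty, then Fact~\ref{fact:boxed}(3,4), applied to
$u\sigma$, shows that we have a redex. If it ends at a constant, typing forces
$u$ to be $\nil$, $\bb_i$, or $\bb_iv$. Hence the last term is a $\S$-box in
case (1), and $\nil$ in case (2). The typing and the equations follow from
Fact~\ref{fact:boxed}(3,4). Every printed bit consumes one occurrence of a
constant.
\end{proof}

\begin{proposition}\label{prop:peel}
Let $t:\S A$ be closed. Let $s=|t|$, and let $b$ be the total size of the bodies
of the $!$-boxes on its surface. In time $O(s(1+b))$ one can compute a closed
$t':A$ such that $t'^-=t^-$ and $|t'|\leq s(1+b)$.

If $\bb_0,\bb_1$ occur in $t$ only as whole bodies of surface $!$-boxes, then
they have at most $s$ occurrences in $t'$.
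\end{proposition}

\begin{proof}
Take $t'=v\sigma$ from Proposition~\ref{prop:surface}(1), and unfold it in two
phases. First replace, recursively, the stored variables bound by $\Let\S$.
Each has at most one occurrence in $t$. So we obtain a term $v_1$ made of
distinct bodies of surface $\S$-boxes of $t$, and $|v_1|\leq s$.

The free variables of $v_1$ were bound by $\Let!$, and have at most $s$
occurrences. An occurrence of $x_0$ unfolds along a chain
$x_0,x_1,\ldots,x_k$, where $x_{i+1}$ is the only free occurrence in
$\sigma(x_i)$, and $\sigma(x_k)$ is closed. By Fact~\ref{fact:boxed}(2), each
$x_i$ was bound by $\Let!$. Each $x_{i+1}$ was stored before $x_i$. So the
$\sigma(x_i)$ are bodies of distinct surface $!$-boxes, and the chain
contributes at most $b$ nodes. This bounds both the size of $t'$ and the
number of nodes traversed to build it.

Under the last hypothesis, $v_1$ contains neither $\bb_0$ nor $\bb_1$, and a
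chain can contain one of them only as its last body.
\end{proof}

\subsection{Proving Correctness}

\begin{proof}[Proof of Theorem~\ref{thm:correct}]
Let $\vdash M:\Tape\lin\S^dB$, where $B$ is $\Bool$ or $\Tape$. Fix a boxed term
$u$ of that type, without constants, with erasure $M$. For $w$ of length $n$,
let
\[
t_0=u\,\bigl(\lambda f_0f_1.\Let{!g_0}=f_0\In\Let{!g_1}=f_1\In
 \S(\lambda x.g_{w_1}(\cdots(g_{w_n}x)\cdots))\bigr)\enspace.
\]
Applying Proposition~\ref{prop:peel} $d$ times gives closed terms
$t_i:\S^{d-i}B$ with $t_i^-=M\overline w$. All the $!$-boxes of $t_0$ belong to
$u$. So $b=O(1)$ in the first application, and $|t_1|=O(n)$. Afterwards
$|t_{i+1}|\leq|t_i|(1+|t_i|)$. Thus $t_d$ has size $O(n^{2^{d-1}})$, and is
computed within the same bound.

If $B=\Bool$, apply Proposition~\ref{prop:surface}(2) to
$t_d\,(\bb_1\nil)\,(\bb_0\nil)$. This gives the answer in time $O(|t_d|)$.

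If $B=\Tape$, apply Proposition~\ref{prop:peel} to
$t_d\,(!\bb_0)\,(!\bb_1):\S(o\lin o)$. In time $O(n^{2^d})$ we obtain
$t':o\lin o$, with $O(n^{2^{d-1}})$ occurrences of $\bb_0,\bb_1$.
Proposition~\ref{prop:surface}(2), applied to $t'\,\nil$, prints the output and
bounds its length.
\end{proof}

\section{Encoding the Clock}
\label{sec:clock}

The preceding proof allows one squaring at every level after the first.
In this section we make a typed program achieve it.

\subsection{A Definable Modality}

Rule $(!)$ has a single assumption, so it cannot combine two values of
$!$-type into one. It can, however, combine one of them with a closed term.
The following type records that a value can be combined in this way:
\[
\Box A=\forall\gamma.\,!(A\lin\gamma)\lin{!\gamma}\enspace,\qquad
\bx M=\lambda k.kM\enspace.
\]
We write $\Box^j$ and $\bx M^j$ for the $j$-fold nestings.

\begin{proposition}\label{prop:box}
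\begin{enumerate}
\item If $\vdash M:A$, then $\vdash\bx M:\Box A$.
\item $u:\Box A\vdash uI:{!A}$, and $\bx MI=M$.
\item For every closed $F:A_1\lin\cdots\lin A_r\lin B$ and $j\geq1$, there is a
closed $F^{[j]}:\Box^jA_1\lin\cdots\lin\Box^jA_r\lin\Box^jB$ such that
\[
F^{[j]}\,\bx{M_1}^j\cdots\bx{M_r}^j=\bx{FM_1\cdots M_r}^j\enspace.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), apply $(!)$ to $k:A\lin\gamma\vdash kM:\gamma$.
For (2), instantiate $\gamma$ with $A$, and use $\vdash I:{!(A\lin A)}$.
For (3), let
\[
\tm{ap}=\lambda uvk.\,v\,(u\,(\lambda fa.k(fa)))\enspace.
\]
By $(!)$, we have
$k:{!(B\lin\gamma)}\vdash\lambda fa.k(fa):{!((A\lin B)\lin A\lin\gamma)}$.
Then $u:\Box(A\lin B)$, instantiated with $A\lin\gamma$, returns a value of type
$!(A\lin\gamma)$, which $v:\Box A$ maps to $!\gamma$. So
$\tm{ap}:\Box(A\lin B)\lin\Box A\lin\Box B$. Moreover,
\[
\tm{ap}\,\bx F\,\bx M=\lambda k.\bx M(\lambda a.k(Fa))=\bx{FM}\enspace.
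\]
Put
$F^{[1]}=\lambda u_1\ldots u_r.\tm{ap}(\cdots(\tm{ap}\,\bx F\,u_1)\cdots)u_r$
and $F^{[j+1]}=(F^{[j]})^{[1]}$.
\end{proof}

Thus values of $\Box$-type can be combined freely. They become duplicable by
(2), at the price of losing that freedom.

\subsection{Towers}

The \emph{counter} of value $a$ is $\kappa_a=\overline{(01)^a}:\Tape$. It
satisfies $\kappa_aFH=(F\circ H)^a$. We prefer it to a numeral because it
interleaves two functions that come from different $!$-boxes; this will serve
to write the output. Counters are added by
\[
\tm{cat}=\lambda stfgx.\,sfg\,(tfg\,x):\Tape\lin\Tape\lin\Tape\enspace,
\]
which is typed by composing under $(\S)$ and contracting $f$ and $g$.

\begin{definition}
The types $U_j(X)$, and the \emph{towers} $[a;G]_j$ with \emph{height} $j$,
\emph{value} $a\in\mathbb N$ and \emph{load} $G$, are:
\begin{align*}
U_0(X)&=X\lin X\enspace,&[a;G]_0&=G\enspace,\\
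U_{j+1}(X)&=\Tape\otimes\Box U_j(X)\enspace,&
[a;G]_{j+1}&=(\kappa_a,\bx{[a;G]_j})\enspace.
\end{align*}
\end{definition}

By Proposition~\ref{prop:box}(1), $\vdash[a;I]_j:U_j(X)$ for every $X$.
Figure~\ref{fig:towers} defines the operations on towers.

\begin{figure}[htbp]
\begin{align*}
\tm{add}_j&:U_j(X)\lin U_j(X)\lin U_j(X)\\
\tm{add}_0&=\lambda gh.\,g\circ h\\
\tm{add}_{j+1}&=\lambda(s,u).\lambda(t,v).\,
  (\tm{cat}\,s\,t,\ \tm{add}_j^{[1]}\,u\,v)\\[1ex]
\tm{emb}_j&:\Box^j(X\lin X)\lin U_j(X)\\
\tm{emb}_0&=I\\
\tm{emb}_{j+1}&=\lambda u.\,(\kappa_0,\ \tm{emb}_j^{[1]}\,u)\\[1ex]
\tm{square}_j&:U_{j+1}(X)\lin\S U_j(X)\\
\tm{square}_j&=\lambda(t,u).\,t\ (\tm{add}_j\,(uI))\ I\ [0;I]_j\\[1ex]
\tm{clock}_d&:U_d(X)\lin\S^{d-1}U_1(X)\\
\tm{clock}_1&=I\\
\tm{clock}_{d+1}&=\lambda k.\,\tm{clock}_d\,(\tm{square}_d\,k)
\end{align*}
\caption{Operations on towers}
\label{fig:towers}
\end{figure}

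\begin{proposition}\label{prop:clock}
The terms of Figure~\ref{fig:towers} have the displayed types, and
\begin{align*}
\tm{add}_j\,[a;G]_j\,[b;H]_j&=[a+b;G\circ H]_j\enspace,\\
\tm{emb}_j\,\bx G^j&=[0;G]_j\enspace,\\
\tm{square}_j\,[a;G]_{j+1}&=[a^2;G^a]_j\enspace,\\
\tm{clock}_d\,[a;G^r]_d&=[\,a^{2^{d-1}};\,G^{\,r\cdot a^{2^{d-1}-1}}\,]_1\enspace.
\end{align*}
\end{proposition}

\begin{proof}
The claims on $\tm{add}_j$ and $\tm{emb}_j$ follow by induction on $j$ from
Proposition~\ref{prop:box}(3) and $\tm{cat}\,\kappa_a\kappa_b=\kappa_{a+b}$.

Write $U$ for $U_j(X)$. Rule $(!)$ gives
$y:{!U}\vdash\tm{add}_j\,y:{!(U\lin U)}$, and we cut $y$ with $uI$.
So $t\,(\tm{add}_j(uI))\,I$ has type $\S(U\lin U)$. We cut it with
$h:\S(U\lin U)\vdash h\,[0;I]_j:\S U$, which comes from $(\S)$.
This types $\tm{square}_j$. On $[a;G]_{j+1}$, this term adds $[a;G]_j$ to
$[0;I]_j$ exactly $a$ times, which gives $[a^2;G^a]_j$.

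Finally, $\tm{clock}_{d+1}$ is typed by applying $(\S)$ to
$y:U_d(X)\vdash\tm{clock}_d\,y:\S^{d-1}U_1(X)$. It maps $[a;G^r]_{d+1}$ to
$\tm{clock}_d[a^2;G^{ra}]_d$. We conclude by induction, because
$ra\,(a^2)^{2^{d-1}-1}=ra^{2^d-1}$.
\end{proof}

For example, three levels take $[a;G]_4$ through $[a^2;G^a]_3$ and
$[a^4;G^{a^3}]_2$ to $[a^8;G^{a^7}]_1$. Iterating the last load with the last
counter applies $G$ exactly $a^{15}$ times.

\section{Completeness, Degree by Degree}
\label{sec:complete}

\begin{theorem}\label{thm:complete}
For $d\geq1$, we have $\FTIME(n^{2^d-1},n^{2^{d-1}})\subseteq\FF_d$ and
$\TIME(n^{2^d-1})\subseteq\LL_{d+1}$.
\end{theorem}

A single iteration on the input will build a tower of height $d$ and of value
proportional to $n$. Its load will be the transition function of a machine.
We first put the machines in a form whose transition function can be built one
digit at a time.

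\subsection{Word Machines}

A \emph{word machine} has a finite alphabet $\Sigma\supseteq\{0,1,\star\}$, a
finite set $Q$ of states with an initial state $q_0$, and functions
\[
\delta:Q\times\Sigma\times\Sigma\to Q\times\Sigma\times\Sigma\enspace,\qquad
\tm{next}:Q\to Q\enspace,\qquad\tm{bit}:\Sigma\to\{0,1\}\enspace.
\]
A configuration of \emph{width} $m$ is $(q,a,b,\mu)$, with $a,b\in\Sigma^m$ and
$\mu:\{0,1\}^m\to\Sigma^m$. The \emph{address} $\tm{bit}(a)$ is obtained from $a$
letter by letter. Every state $q$ is of exactly one of the following kinds.
\begin{itemize}
\item \emph{Sweeping.} Put $p_0=q$ and
$(p_i,a'_i,b'_i)=\delta(p_{i-1},a_i,b_i)$ for $1\leq i\leq m$. We call
$(p_m,a',b')$ the \emph{sweep} of $(q,a,b)$. The next configuration is
$(\tm{next}(p_m),a',b',\mu)$.
\item \emph{Exchanging.} The machine exchanges $b$ with $\mu(\tm{bit}(a))$, and
enters $\tm{next}(q)$.
\item \emph{Writing $i$}, for $i\in\{0,1\}$. The machine outputs $i$, and enters
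$\tm{next}(q)$.
\item \emph{Halting.}
\end{itemize}
On input $w=w_1\cdots w_n$ with \emph{padding} $c\geq1$, the width is
$m=c(n+1)$. Initially $b$ and all the values of $\mu$ are $\star^m$, and $a$ is
\[
a_w=w_1\star^{c-1}\cdots w_n\star^{c-1}\star^c\enspace.
\]

\begin{fact}\label{fact:word}
For every RAM there is a word machine which, for all sufficiently large
paddings and all inputs, produces the same output and takes at most four steps
for each instruction.
\end{fact}

\begin{proof}
A letter has an input track over $\{0,1,\star\}$, a binary track for each
register, and a binary address track, which $\tm{bit}$ reads. We identify
$0,1,\star$ with the letters whose binary tracks are all zero.
Numbers are written with their least significant bit first. They are
polynomially bounded, so for large $c$ they fit in $c(n+1)$ bits, for every $n$.
The word $a$ holds the registers. A word of $\mu$ holds the content of a cell on
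the track of the first register.

Assigning a constant, adding, and testing for zero take one sweep. Truncated
subtraction takes a second one, to clear the result after a final borrow.
To read, one sweep erases the first bit left on the input track and remembers
it, and a second one assigns it. To load or store, the machine copies the
address to the address track, exchanges, copies one track between $a$ and $b$,
and exchanges again.
\end{proof}

From now on, a word machine and $d\geq1$ are fixed.

\subsection{Configurations}

Words over $\Sigma$ are nested pairs: $\code\varepsilon=I$ and
$\code{xa}=(x,\code a)$. The memory is a binary tree that is expanded only
where it is visited. Fix the width $m$.

A \emph{$0$-tree} is either $\tm{none}$, which denotes $\star^m$, or
$\tm{some}\,\code b$ with $b\in\Sigma^m$, which denotes $b$.
A \emph{$(k+1)$-tree} denotes a function $\{0,1\}^{k+1}\to\Sigma^m$. It is either
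$\tm{none}$, which denotes the constant $\star^m$, or $\tm{some}\,(T_0,T_1)$,
where $T_i$ is a $k$-tree giving the values at the addresses that begin with
$i$.

A \emph{code} of the configuration $(q,a,b,\mu)$ is any term $(q,\code a,B,T)$
where the $0$-tree $B$ denotes $b$ and the $m$-tree $T$ denotes $\mu$.
Our programs handle codes at the type
\[
C=Q\otimes\alpha\otimes\Opt\alpha\otimes\Opt\tau\enspace,
\]
where the variables $\alpha$ and $\tau$ stand for the types of words and of
expanded trees.

\subsection{Transition Function}

Sweeps and exchanges have the types
\begin{align*}
\Sw(\alpha)&=(Q\otimes\alpha\otimes\alpha)\lin(Q\otimes\alpha\otimes\alpha)\enspace,\\
\Ex(\alpha,\tau,\omega)&=(\alpha\otimes\Opt\tau\otimes\Opt\omega)\lin
 (\alpha\otimes\Opt\tau\otimes\Opt\omega)\enspace.
\end{align*}
Here $\omega$ is the type of the contents of the cells. We keep it separate
from the type $\alpha$ of the addresses while the latter grow.
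In Figure~\ref{fig:step}, $\tm{nsw}$ and $\tm{nex}$ extend the two operations by
one digit, and $\tm{step}$ assembles them.

\begin{figure}[htbp]
\begin{align*}
\tm{nsw}&:\Sw(\alpha)\lin\Sw(\Sigma\otimes\alpha)\\
\tm{nsw}&=\lambda s.\lambda(q,a,b).\ \Let(x,a')=a\In\Let(y,b')=b\In\\
&\qquad\Let(q',x',y')=\delta\,q\,x\,y\In\\
&\qquad\Let(q'',a'',b'')=s\,(q',a',b')\In(q'',(x',a''),(y',b''))\\[1ex]
\tm{nex}&:\Ex(\alpha,\tau,\omega)\lin
 \Ex(\Sigma\otimes\alpha,\ \Opt\tau\otimes\Opt\tau,\ \omega)\\
\tm{nex}&=\lambda e.\lambda(a,t,b).\ \Let(y,a')=a\In\\
&\qquad\Let(t_0,t_1)=t\,(\tm{none},\tm{none})\,I\In\Case y\\
&\qquad\quad x\text{ with }\tm{bit}(x)=0:\ \Let(a'',t',b')=e\,(a',t_0,b)\In\\
&\hspace{12em}((x,a''),\tm{some}\,(t',t_1),b')\\
&\qquad\quad x\text{ with }\tm{bit}(x)=1:\ \Let(a'',t',b')=e\,(a',t_1,b)\In\\
&\hspace{12em}((x,a''),\tm{some}\,(t_0,t'),b')\\[1ex]
\tm{step}&:\alpha\lin\Sw(\alpha)\lin\Ex(\alpha,\tau,\alpha)\lin C\lin C\\
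\tm{step}&=\lambda zse.\lambda(p,a,b,t).\ \Case p\\
&\qquad q\text{ sweeping}:\ \Let(q',a',b')=s\,(q,a,b\,z\,I)\In\\
&\hspace{12em}(\tm{next}\,q',a',\tm{some}\,b',t)\\
&\qquad q\text{ exchanging}:\ \Let(a',t',b')=e\,(a,t,b)\In\\
&\hspace{12em}(\tm{next}\,q,a',b',t')\\
&\qquad\text{any other }q:\ (q,a,b,t)
\end{align*}
\caption{Building the transition function}
\label{fig:step}
\end{figure}

Each $\mathsf{case}$ has one branch for each element $x\in\Sigma$ or $q\in Q$,
and in that branch the element is a closed term. Every variable is used at most
once along each branch, so the displayed typings need no modality. Define
\begin{align*}
\tm{sw}_0&=I\enspace,&\tm{sw}_{k+1}&=\tm{nsw}\ \tm{sw}_k\enspace,\\
\tm{ex}_0&=\lambda(a,t,b).(a,b,t)\enspace,&\tm{ex}_{k+1}&=\tm{nex}\ \tm{ex}_k\enspace,
\end{align*}
and $G_m=\tm{step}\ \code{\star^m}\ \tm{sw}_m\ \tm{ex}_m$.
Note that $\tm{ex}_0:\Ex(\alpha,\omega,\omega)$.

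\begin{proposition}\label{prop:step}
Let $Z$ be a code of a configuration of width $m$. If its state is sweeping or
exchanging, then $G_mZ$ equals a code of the next configuration. Otherwise
$G_mZ=Z$.
\end{proposition}

\begin{proof}
We prove two statements by induction on $k$, for $a,b\in\Sigma^k$.

First, $\tm{sw}_k(q,\code a,\code b)=(q',\code{a'},\code{b'})$, where
$(q',a',b')$ is the sweep of $(q,a,b)$. This is trivial for $k=0$. The term
$\tm{nsw}$ applies $\delta$ to the first letters and passes the new state and the
tails to $\tm{sw}_{k-1}$.

Second, if $T$ is a $k$-tree and $B$ is a $0$-tree, then
$\tm{ex}_k(\code a,T,B)=(\code a,T',B')$, where the $0$-tree $B'$ denotes the
value of $T$ at $\tm{bit}(a)$, and the $k$-tree $T'$ denotes the function
obtained by replacing that value with the one denoted by $B$.
For $k=0$, the two trees are swapped. For $k>0$, the term
$T\,(\tm{none},\tm{none})\,I$ equals a pair of $(k-1)$-trees denoting the two
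halves of $T$, whether or not $T$ is $\tm{none}$. Then $\tm{nex}$ applies
$\tm{ex}_{k-1}$ to the half selected by the first letter, keeps the other half,
and restores the letter.

Now take $k=m$ in the branches of $\tm{step}$, and observe that
$B\,\code{\star^m}\,I=\code b$ whenever $B$ denotes $b$.
\end{proof}

\subsection{Reading the Input}

The terms $\tm{nsw}$ and $\tm{nex}$ change the type of their argument. To iterate
them, we hide the types that change:
\begin{multline*}
\Kit=\exists\alpha.\ \bigl(\forall\xi.U_d(\xi)\bigr)\otimes\S^d\alpha\otimes
 \Box^d\alpha\otimes\Box^d\Sw(\alpha)\\
 \otimes\bigl(\forall\omega.\exists\tau.\Box^d\Ex(\alpha,\tau,\omega)\bigr)\enspace.
\end{multline*}
The components are a tower, the input word, a blank word, and the two
operations. The quantifier $\forall\omega$ will let us take $\omega=\alpha$ once
$\alpha$ has stopped growing. Both existential quantifiers stand outside
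$\Box^d$, so that all the copies of the transition function work on the same
type. For $a\in\Sigma^k$, let
\[
P_a=\tm{pack}\,\bigl([k;I]_d,\ \code a,\ \bx{\code{\star^k}}^d,\
 \bx{\tm{sw}_k}^d,\ \tm{pack}\,\bx{\tm{ex}_k}^d\bigr)\enspace.
\]
Figure~\ref{fig:load} defines the terms that build $P_{a_w}$, for a given
padding $c$.

\begin{figure}[htbp]
\begin{align*}
\tm{ext}_x&=\lambda p.\,p\,\Bigl(\lambda(k,a,z,s,e).\ \tm{pack}\,\bigl(
 \tm{add}_d\,[1;I]_d\,k,\ (x,a),\\
&\hspace{6em}(\lambda y.(\star,y))^{[d]}\,z,\ \tm{nsw}^{[d]}\,s,\
 e\,(\lambda e'.\tm{pack}\,(\tm{nex}^{[d]}\,e'))\bigr)\Bigr)\\[1ex]
\tm{load}&=\lambda t.\,t\ (\tm{ext}_0\circ\tm{ext}_\star^{\,c-1})\
 (\tm{ext}_1\circ\tm{ext}_\star^{\,c-1})\ (\tm{ext}_\star^{\,c}\,P_\varepsilon)
\end{align*}
\caption{Reading the input. Here $x\in\{0,1,\star\}$.}
\label{fig:load}
\end{figure}

\begin{proposition}\label{prop:load}
$\vdash\tm{load}:\Tape\lin\S\Kit$, and $\tm{load}\ \overline w=P_{a_w}$.
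\end{proposition}

\begin{proof}
We have $\vdash P_\varepsilon:\Kit$, with witnesses
$\forall\gamma.\gamma\lin\gamma$ for $\alpha$, and $\omega$ for $\tau$.

To see that $\tm{ext}_x:\Kit\lin\Kit$, open $p$, naming its witness $\alpha$, and
use $\Sigma\otimes\alpha$ as the new witness. For the first component,
instantiate $k$ with a fresh $\xi$, and generalize the result. For the second,
apply $(\S)$ $d$ times to $a:\alpha\vdash(x,a):\Sigma\otimes\alpha$. The next two
are typed by Proposition~\ref{prop:box}(3). For the last one, instantiate $e$ with
a fresh $\omega$, open it naming its witness $\tau$, pack with witness
$\Opt\tau\otimes\Opt\tau$, and generalize $\omega$.

The first two arguments of $t$ in $\tm{load}$ are closed, so they have type
$!(\Kit\lin\Kit)$. The third is supplied under $(\S)$.

Propositions~\ref{prop:box}(3) and~\ref{prop:clock} give
$\tm{ext}_xP_a=P_{xa}$, component by component. The equation for $\tm{load}$
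follows.
\end{proof}

\subsection{Writing the Output}

The term $G_m$ waits when it meets a writing state. So we run the machine in
\emph{rounds}, and serve its requests to write at the end of each round.
The output written so far is a function of type $\beta\lin\beta$, where $\beta$
will be the quantified variable of the resulting $\Tape$.
Let $D=C\otimes(\beta\lin\beta)$, and consider Figure~\ref{fig:emit}.

\begin{figure}[htbp]
\begin{align*}
\tm{poll}_i&:(\beta\lin\beta)\lin D\lin D\\
\tm{poll}_i&=\lambda f.\lambda(v,h).\ \Let(p,a,b,t)=v\In\Case p\\
&\qquad q\text{ writing }i:\ ((\tm{next}\,q,a,b,t),\ h\circ f)\\
&\qquad\text{any other }q:\ ((q,a,b,t),\ h)\\[1ex]
\tm{work}&:(\beta\lin\beta)\lin(C\lin C)\lin D\lin D\\
\tm{work}&=\lambda fg.\lambda(v,h).\ \tm{poll}_1\,f\,(g\,v,h)\\[1ex]
\tm{emit}&:U_1(C)\lin\S C\lin\Tape\\
\tm{emit}&=\lambda(k,u).\lambda vf_0f_1x.\\
&\qquad\Let(v',h)=k\ (\tm{poll}_0\,f_0)\ (u\,(\tm{work}\,f_1))\ (v,I)\In h\,x
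\end{align*}
\caption{Writing the output}
\label{fig:emit}
\end{figure}

\begin{proposition}\label{prop:emit}
The terms of Figure~\ref{fig:emit} have the displayed types. Let $Z$ be a code of
a configuration of width $m$, from which the machine halts after $N$ steps with
output $y$. If $R\geq1$ and $L>N/R+|y|$, then
$\tm{emit}\ [L;G_m^R]_1\ Z=\overline y$.
\end{proposition}

\begin{proof}
The typings of $\tm{poll}_i$ and $\tm{work}$ need no modality. Two uses of $(!)$,
each with one assumption, give
\begin{align*}
f_0:{!(\beta\lin\beta)}&\vdash\tm{poll}_0\,f_0:{!(D\lin D)}\enspace,\\
f_1:{!(\beta\lin\beta)}&\vdash\tm{work}\,f_1:{!((C\lin C)\lin D\lin D)}\enspace.
\end{align*}
Since $u:\Box(C\lin C)$, we get $u\,(\tm{work}\,f_1):{!(D\lin D)}$. So $k$,
applied to its first two arguments, has type $\S(D\lin D)$. Cut it with the
assumption $r$ of the following conclusion of $(\S)$:
\[
r:\S(D\lin D),\ v:\S C\vdash\lambda x.\Let(v',h)=r\,(v,I)\In hx:
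 \S(\beta\lin\beta)\enspace.
\]
Abstract $f_1,f_0$, and generalize $\beta$, which is not free in the types of
$k,u,v$. This types $\tm{emit}$.

For a word $z$, let $h_z=\lambda x.f_{z_1}(\cdots(f_{z_{|z|}}x)\cdots)$. Then
$h_\varepsilon=I$ and $h_z\circ f_i=h_{zi}$. On the given arguments, $\tm{emit}$
applies the round
\[
(\tm{poll}_0\,f_0)\circ(\tm{work}\,f_1\,G_m^R)
\]
$L$ times to $(Z,I)$. By Proposition~\ref{prop:step}, after every round we have
a pair $(Z',h_z)$, where $Z'$ codes a configuration of the run, and $z$ is the
output written up to it.

Consider a round that does not end in a halting state. Either $G_m^R$ performs
$R$ steps of the machine, or it stops at a writing state. In the second case,
$\tm{poll}_1$ or $\tm{poll}_0$ writes a bit. So there are at most $N/R+|y|$ such
rounds. Hence the machine has halted after $L$ rounds, and the result is
$\lambda f_0f_1x.h_yx=\overline y$.
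\end{proof}

\subsection{Assembling the Encoding}

Figure~\ref{fig:whole} puts the parts together.

\begin{figure}[htbp]
\begin{align*}
\tm{run}&=\lambda p.\,p\,\Bigl(\lambda(k,a,z,s,e).\ e\,\bigl(\lambda e'.\\
&\qquad\tm{emit}\ \bigl(\tm{clock}_d\,(\tm{add}_d\ k\
 (\tm{emb}_d\,(\tm{step}^{[d]}\,z\,s\,e')))\bigr)\
 (q_0,a,\tm{none},\tm{none})\bigr)\Bigr)\\[1ex]
M&=\lambda t.\,\tm{run}\,(\tm{load}\ t)
\end{align*}
\caption{The encoding of a word machine. The term $\tm{step}$ is lifted as a
function of three arguments.}
\label{fig:whole}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let $f\in\FTIME(n^{2^d-1},n^{2^{d-1}})$. By Fact~\ref{fact:word}, there are a
word machine and a constant $K$ such that, for every sufficiently large padding
$c$, the machine outputs $f(w)$ in $N$ steps, with
\[
N\leq K(n+1)^{2^d-1}\enspace,\qquad|f(w)|\leq K(n+1)^{2^{d-1}}\enspace.
\]
As $K$ does not depend on $c$, we can also require $c>2K$.

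We first type $M$. In $\tm{run}$, open $p$, naming its witness $\alpha$.
Instantiate $e$ with $\omega=\alpha$ and open it, naming its witness $\tau$. Then
$\tm{step}^{[d]}\,z\,s\,e':\Box^d(C\lin C)$. Instantiating $k$ with $C$, the first
argument of $\tm{emit}$ gets type $\S^{d-1}U_1(C)$. The second gets type $\S^dC$
from $a:\S^d\alpha$, by $d$ uses of $(\S)$. Moreover, $d-1$ uses of $(\S)$ give
\[
u:\S^{d-1}U_1(C),\ v:\S^dC\vdash\tm{emit}\,u\,v:\S^{d-1}\Tape\enspace.
\]
The last type contains neither $\alpha$ nor $\tau$, so
$\vdash\tm{run}:\Kit\lin\S^{d-1}\Tape$. One more use of $(\S)$, and
Proposition~\ref{prop:load}, give $\vdash M:\Tape\lin\S^d\Tape$.

Now we evaluate $M$. Let $m=c(n+1)$, $L=m^{2^{d-1}}$ and $R=m^{2^{d-1}-1}$.
The term $Z=(q_0,\code{a_w},\tm{none},\tm{none})$ codes the initial
configuration. By Propositions~\ref{prop:load}, \ref{prop:box}
and~\ref{prop:clock},
\begin{align*}
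M\overline w
&=\tm{emit}\ \bigl(\tm{clock}_d\,(\tm{add}_d\,[m;I]_d\,[0;G_m]_d)\bigr)\ Z\\
&=\tm{emit}\ (\tm{clock}_d\,[m;G_m^1]_d)\ Z
\ =\ \tm{emit}\ [L;G_m^R]_1\ Z\enspace.
\end{align*}
Since $R\geq(n+1)^{2^{d-1}-1}$, we have
\[
N/R+|f(w)|\leq2K(n+1)^{2^{d-1}}<L\enspace.
\]
So $M\overline w=\overline{f(w)}$ by Proposition~\ref{prop:emit}.

Finally, take a language in $\TIME(n^{2^d-1})$. Its characteristic function
outputs one bit, so it is in $\FF_d$. The term
$\lambda t.t\,(\lambda x.\tm{false})\,(\lambda x.\tm{true})\,\tm{false}$ has type
$\Tape\lin\S\Bool$ and reads that bit. Applying it under $d$ uses of $(\S)$ shows
that the language is in $\LL_{d+1}$.
\end{proof}

\section{The Optimal Depth}
\label{sec:optimal}

We start from the machines of \cite{AR00}, which have one tape.

\begin{corollary}\label{cor:tm}
For integers $\vartheta,d\geq1$, the following are equivalent:
\begin{enumerate}
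\item $d\geq\lceil\log_2\vartheta\rceil+1$;
\item $\FF_d$ contains every function computed by a RAM in time
$O(n^\vartheta)$;
\item $\FF_d$ contains every function computed by a one-tape Turing machine in
time $O(n^\vartheta)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Point (1) says that $\vartheta\leq2^{d-1}$. It implies (2) by
Theorem~\ref{thm:complete}, because time bounds the length of the output, and
$2^{d-1}\leq2^d-1$. Clearly (2) implies (3).

Suppose that (1) fails, so $\vartheta\geq2^{d-1}+1\geq2$. A one-tape machine can
obtain $n$ in binary in $O(n\log n)$ steps, by dragging a counter along its
input. In polylogarithmic time it then computes
$\lfloor n^\vartheta/\ell\rfloor$, where $\ell\geq1$ is the length of the counter.
It drags this number to the right, decrementing it at every cell until it
vanishes, at a cost $O(\log n)$ for each cell. In both phases it leaves ones
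behind. So it runs in time $O(n^\vartheta)$ and outputs
$\Omega(n^\vartheta/\log n)$ ones. By Theorem~\ref{thm:correct}, its function is
not in $\FF_d$.
\end{proof}

\begin{corollary}
Let $d\geq1$. A polynomial $p$ with natural coefficients and degree
$\vartheta\geq1$ is representable with type $\Int\lin\S^d\Int$ if, and only if,
$d\geq\lceil\log_2\vartheta\rceil+1$.
\end{corollary}

\begin{proof}
We have $\lambda xf_0f_1.xf_1:\Int\lin\Tape$ and
$\lambda tf.tff:\Tape\lin\Int$. So $p$ is representable exactly when
$w\mapsto1^{p(|w|)}$ is in $\FF_d$. This function takes time $O(n^\vartheta)$ and
has output length $\Theta(n^\vartheta)$. Apply Corollary~\ref{cor:tm} and
Theorem~\ref{thm:correct}.
\end{proof}

These two lower bounds come from the length of the output. The next one comes
from time alone.

\begin{corollary}\label{cor:lang}
\begin{enumerate}
\item $\LL_d\subsetneq\LL_{d+1}$ for every $d\geq2$.
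\item Let $\vartheta\geq1$ be an integer. If it is not a power of two, the least
positive $d$ with $\TIME(n^\vartheta)\subseteq\LL_d$ is
$\lceil\log_2\vartheta\rceil+1$. Otherwise, it is $\log_2\vartheta+1$ or
$\log_2\vartheta+2$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $d\geq2$ we have $2^{d-1}<2^d-1$. So the two theorems and
Fact~\ref{fact:hier} give
\[
\LL_d\subseteq\TIME(n^{2^{d-1}})\subsetneq\TIME(n^{2^d-1})\subseteq\LL_{d+1}\enspace.
\]
By the same results, $\TIME(n^\vartheta)\subseteq\LL_d$ holds if
$\vartheta<2^{d-1}$, and fails if $\vartheta>2^{d-1}$.
\end{proof}

\begin{remark}
For degree $100$, the encoding of \cite{AR00} has result type
$\S^{106}\Tape$. Repeated squaring as in \cite{BT04} spends $28$ levels on the
clock. Ours has result type $\S^8\Tape$. Decision problems in $\TIME(n^{100})$
can be given result type $\S^8\Bool$. In neither case can $8$ be replaced by $7$.
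\end{remark}

\section{Conclusions}
\label{sec:concl}

The squaring at each level, from which the complexity bounds of light logics
are derived, is attained by typed programs on ordinary inputs, at every level
but the first. So the type of the result determines the largest possible growth
of a function exactly, and the largest possible degree of its time complexity
up to one unit.

We have not closed that last unit: we do not know whether
$\LL_d=\TIME(n^{2^{d-1}})$ for $d\geq2$. This is why
Corollary~\ref{cor:lang} leaves two values at the powers of two. Our simulation
loses a factor $n$ because it spends a term of size proportional to $n$ on each
instruction. The result of \cite{Ngu19} on the lowest level suggests that some
loss may be unavoidable without recursive types.

The encoding uses weakening, and the type $\Box A$ has a $!$ to the right of an
implication. So it applies directly neither to Light Linear Logic nor to DLAL,
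and we leave open the optimal depth for those systems.

\end{document}
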